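\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\seteq}{\mathbin{:=}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
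\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\hii}{{\widehat{\boldsymbol{i}}}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\newcommand{\htau}{{\widehat{\boldsymbol{\tau}}}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}

\title[Braid moves and quantum virtual Grothendieck rings]
{Braid moves and quantum virtual Grothendieck rings: a short proof by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Oh proved that the isomorphisms between the negative subrings of a
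quantum virtual Grothendieck ring are given by the mutations attached to braid
moves. We give a short proof for all finite types. The cluster variables that
these mutations leave fixed determine a grading, and this grading determines a
set of generators up to scalars. No $g$-vectors, canonical bases or computer
calculations enter the argument. We also deduce the second main result of Lee
and Oh, the quantum positivity of truncated characters of modules over quiver
Hecke algebras, directly from the basic properties of the restriction functors,
without $R$-matrices, affinizations or Laurent families.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Fix a simple complex Lie algebra $\g$ of finite dimension. The Grothendieck ring
of finite-dimensional modules over its quantum loop algebra has a
non-commutative deformation, constructed by Nakajima \cite{Nak04} and
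Varagnolo--Vasserot \cite{VV03} in simply-laced types and by Hernandez
\cite{Her04} in general. Even when $\g$ is not simply-laced, this deformation is
governed by a simply-laced root system \cite{FHOO}. Kashiwara--Oh \cite{KO22}
introduced a variant governed by the root system of $\g$ itself, the
\emph{quantum virtual Grothendieck ring} $\frakK_q$.

Its structure was determined by Jang--Lee--Oh \cite{JLO1,JLO2}, extending
\cite{HL15,FHOO}. A Dynkin quiver $Q$ with height function $\xi$ gives subrings
$\frakK_{q,Q}\subset\frakK_{q,\xi}$ of $\frakK_q$. There is an isomorphism
$\Psi_Q$ from the quantum unipotent coordinate algebra $\calA_\bbA(\n)$ onto
$\frakK_{q,Q}$. For a reduced word $\ii$ of the longest element $w_\circ$ that is
adapted to $Q$, there is an isomorphism $\kappa_\hii$ from a quantum cluster
algebra $\calA_\hii$ of infinite rank onto $\frakK_{q,\xi}$. Given a second such
pair $(Q',\ii')$, the map $\Psi_Q\circ\Psi_{Q'}^{-1}$ extends to an isomorphism
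$\Psi_{\xi,\xi'}\colon\frakK_{q,\xi'}\to\frakK_{q,\xi}$.

The purpose of this paper is to give simpler proofs of the two main results of
Lee--Oh \cite{LO}. In simply-laced types, the first is due to
Fujita--Hernandez--Oh--Oya \cite{FHOO2}.

\begin{thmx}[{\cite[Theorem 5.21]{LO}}]\label{thm: A}
Let $\btau$ be any sequence of braid moves taking $\ii$ to $\ii'$. The
mutations and permutations attached to $\btau$ define an isomorphism
$\htau^*\colon\calA_{\hii'}\to\calA_\hii$, and the following square commutes:
\[
\xymatrix@R=5ex@C=10ex{
\calA_{\hii'}\ar[r]^{\kappa_{\hii'}}\ar[d]_{\htau^*}
 &\frakK_{q,\xi'}\ar[d]^{\Psi_{\xi,\xi'}}\\
\calA_{\hii}\ar[r]^{\kappa_{\hii}}&\frakK_{q,\xi}.}
\]
\end{thmx}

For the second, identify $\calA_\bbA(\n)$ with the Grothendieck ring of the
category $R\gmod$ of finite-dimensional graded modules over a quiver Hecke
algebra of $\g$. Call an element of a quantum torus \emph{quantum positive} if
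its coefficients lie in $\Z_{\ge0}[q^{\pm1/2}]$.

\begin{thmx}[{\cite[Theorem 7.1, Corollary 7.2]{LO}}]\label{thm: B}
For every $M\in R\gmod$, the truncation $(\Psi_Q[M])_{\le\xi}$ is quantum
positive. So are the truncated Kirillov--Reshetikhin polynomials of
$\frakK_{q,Q}$, all fundamental polynomials, and all elements of the standard
basis of $\frakK_q$.
\end{thmx}

The proof of Theorem~\ref{thm: A} in \cite{FHOO2,LO} follows the $g$-vectors of
cluster monomials through each braid move and each forward shift, and shows that
certain cones of $g$-vectors are preserved. It uses that cluster monomials are
determined by their $g$-vectors \cite{GHKK}, that they belong to the dual
canonical basis \cite{KKKO18,Qin20}, and the transition maps between the
parametrizations of that basis. For the $6$-move, the transformation of the
commutation matrix is verified in \cite{LO} by a computer search through
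$62{,}208$ sequences; an explicit matrix calculation is also given for the case
that the theorem needs.

Qin \cite{Qin24} later shortened one step, the independence of the quantum
cluster structure on $\calA_\bbA(\n)$ from the reduced word. He lifts it from
the classical theorem of Shen--Weng \cite{SW} on double Bott--Samelson cells.
More recently, Bi \cite{Bi} has constructed quantum cluster structures on bosonic
extensions of all symmetrizable types, and Jung--Oh \cite{JO} have studied the
behaviour of braid moves under folding.

Our proof does not pass through that independence statement, and it never
computes the effect of a mutation on an element. It has three steps.
\begin{enumerate}[{\rm (a)}]
\item \textbf{The commutation matrix is forced.} After a braid move, it is
determined by compatibility and by its entries at the unmutated indices
(Proposition~\ref{prop: move}).
\item \textbf{The fixed variables determine a grading.} The cluster variables at
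the ends of the successive copies of $w_\circ$ are never mutated. Their
$q$-commutation relations record one weight for each copy
(Lemma~\ref{lem: preserve}).
\item \textbf{The grading determines the generators.} Each Chevalley generator
of $\frakK_{q,\xi}$ is characterized up to a scalar by the degrees of its
monomials (Lemma~\ref{lem: characterize}).
\end{enumerate}
The outcome, Theorem~\ref{thm: rigidity}, is stronger than Theorem~\ref{thm: A}:
\emph{every} isomorphism that matches the sets of cluster variables and fixes
the variables in (b) induces $\Psi_{\xi,\xi'}$. Besides the foundations of
quantum cluster algebras, we quote only results that construct the objects in
the square; they are stated in \S\ref{subsec: seeds} and \S\ref{subsec: recall}.

In \cite{LO}, Theorem~\ref{thm: B} is deduced from the theory of Laurent families
\cite{KKOP23}, together with the affinizations and $R$-matrices of determinantal
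modules. We replace these inputs by one induction on a reduced word
(Proposition~\ref{prop: simple}).

Several of our ingredients come from earlier work. The realization of braid moves
by mutations of exchange matrices goes back to Fock--Goncharov \cite{FG} (see
also \cite{SW}); we use the sequences of \cite{LO} and verify them in a table.
Step (a) is in the spirit of the description of compatible Poisson structures in
\cite{GSV}. The grading in (b) refines the weight used in \cite{HL15,KO22,JLO2}.
Identifying an element by its dominant monomials, as in (c), is the method of
\cite{FM01,Her04}. The statement of Proposition~\ref{prop: simple} is known
\cite{KKOP18}, and its analogue for the dual canonical basis is due to Caldero
\cite{Cal}; our proof uses the usual technique of perfect bases (compare
\cite{McN}). The passage from it to positivity is the argument of
Hernandez--Leclerc \cite[Proposition 2.2]{HL10}, which also underlies
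\cite{KKOP23}. We do not reprove the explicit $g$-vector formulas or the
substitution formulas of \cite{LO}, which the two theorems do not require.

Section~\ref{sec: braid} treats the seeds attached to sequences and constructs
$\htau^*$. Section~\ref{sec: rigidity} proves Theorem~\ref{thm: A}, and
Section~\ref{sec: positivity} proves Theorem~\ref{thm: B}.
Appendix~\ref{sec: table} contains the table of mutations.

\subsection*{Convention}
\begin{itemize}
\item We put $\N\seteq\Z_{\ge1}$, $\N_0\seteq\Z_{\ge0}$ and
$\bbA\seteq\Z[q^{\pm1/2}]$. Intervals $[a,b]$ consist of integers.
\item The notation $x\cong y$ means that $x=q^{a/2}y$ for some $a\in\Z$.
\item The symbol $\delta(\mathtt P)$ is $1$ if $\mathtt P$ holds and $0$
otherwise. The transposition of $k$ and $k+1$ is $\sigma_k$.
\item A prime marks an object attached to $\ii'$ or $Q'$.
\end{itemize}

\section{Quantum cluster algebras and braid moves}\label{sec: braid}

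In this section, we recall the seed attached to a sequence of indices and show
that braid moves act on it by mutations.

\subsection{Setup}\label{subsec: seeds}
Let $(\sfc_{i,j})_{i,j\in I}$ be the Cartan matrix of $\g$, with minimal
symmetrizer $(\sfd_i)_{i\in I}$. We write $\al_i$, $h_i$ and $\varpi_i$ for the
simple roots, simple coroots and fundamental weights, and $i\sim j$ if
$\sfc_{i,j}<0$. The invariant form satisfies $(\al_i,\al_j)=\sfd_i\sfc_{i,j}$.
Let $\rl$ be the root lattice, $\rl^+\seteq\sum_i\N_0\al_i$, and $\sfh$ the
Coxeter number. Let $\ell$ be the length of $w_\circ$, and define $i^*$ by
$w_\circ\al_i=-\al_{i^*}$.

Let $\ii=(i_u)_{u\in\N}$ be a sequence in which each letter of $I$ occurs
infinitely often. Denote by $u^+$ and $u^-$ the next and the previous position
carrying the letter $i_u$, with $u^-=0$ if there is none. Put
\[
w_0\seteq1,\qquad w_u\seteq s_{i_1}\cdots s_{i_u},\qquad
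\be_u\seteq w_{u-1}\al_{i_u}=w_{u-1}\varpi_{i_u}-w_u\varpi_{i_u}.
\]
The matrix $B^\ii=(b_{u,v})$ and the skew-symmetric matrix $\La^\ii$ are given by
\begin{gather}
b_{u,v}\seteq\begin{cases}
\pm1&\text{if }v=u^\pm,\\
\sfc_{i_u,i_v}&\text{if }u<v<u^+<v^+,\\
-\sfc_{i_u,i_v}&\text{if }v<u<v^+<u^+,\\
0&\text{otherwise},
\end{cases}\label{eq: B}\\
\La^\ii_{u,v}\seteq(\varpi_{i_u}-w_u\varpi_{i_u},\,\varpi_{i_v}+w_v\varpi_{i_v})
\qquad(u\le v).\notag
\end{gather}
They form a compatible pair \cite[Proposition 1.2]{FHOO2}:
\begin{equation}\label{eq: compatible}
\textstyle\sum_k b_{k,u}\La^\ii_{k,v}=2\sfd_{i_u}\delta(u=v).
\end{equation}

Let $\calT_\ii$ be the quantum torus over $\bbA$ with generators $Z_u^{\pm1}$ and
relations $Z_uZ_v=q^{\La^\ii_{u,v}}Z_vZ_u$. Let $\bbF_\ii$ be its skew field of
fractions, and $\calA_\ii\subset\bbF_\ii$ the quantum cluster algebra of
$(\La^\ii,B^\ii)$. We use the following facts from \cite{BZ05}. A mutation
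$\mu_k$ preserves \eqref{eq: compatible}, with the same right-hand side, and it
changes $\La$ only in row and column $k$. It comes with an isomorphism $\mu_k^*$
of skew fields that fixes $Z_u$ for $u\ne k$. Every cluster variable lies in
$\calT_\ii$ and is fixed by the \emph{bar-involution}, the anti-automorphism
that inverts $q^{1/2}$ and fixes each $Z_u$. Moreover, exchange relations involve
no subtraction. Hence, by induction, every cluster variable has a positive value
at $q^{1/2}=Z_1=Z_2=\dots=1$.

For $s\in\N_0$ and $i\in I$, let $Z(s,i)\seteq Z_u$, where $u$ is the last
position in $[1,s]$ carrying the letter $i$. If there is none, we take $u=0$ and
$Z_0\seteq1$. Then
\begin{equation}\label{eq: commute}
Z(s,i)\,Z(r,j)=q^{(\varpi_i-w_s\varpi_i,\ \varpi_j+w_r\varpi_j)}\,Z(r,j)\,Z(s,i)
\qquad\text{for }s\le r.
\end{equation}
This is a form of \cite[Lemma 1.1]{FHOO2}. To see it, let $u$ and $v$ be the two
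positions, so that $w_s\varpi_i=w_u\varpi_i$ and $w_r\varpi_j=w_v\varpi_j$. For
$u\le v$, it is the definition of $\La^\ii$. For $v<u$, we have
$w_r\varpi_j=w_s\varpi_j$. By invariance of the form, the exponent is then
$-(\varpi_j-w_s\varpi_j,\varpi_i+w_s\varpi_i)=-\La^\ii_{v,u}$, which is read as
$0$ if $v=0$.

\subsection{Braid moves}
Let $i\ne j$, and let $m$ be the order of $s_is_j$. Suppose that $\ii'$ arises
from $\ii$ by the \emph{$m$-move} that replaces $(i,j,i,\dots)$ by
$(j,i,j,\dots)$ in the positions $[k,k+m-1]$. As in \cite{FHOO2,LO}, we attach to
this move a product of mutations $\mu$ and a permutation $\pi$:
\[
\begin{array}{c|l|l}
m&\mu&\pi\\ \hline
2&\mathrm{id}&\sigma_k\\
3&\mu_k&\sigma_{k+1}\\
4&\mu_k\mu_{k+1}\mu_k&\sigma_k\sigma_{k+2}\\
6&\mu_k\mu_{k+3}\mu_{k+2}\mu_k\mu_{k+1}\mu_{k+3}\mu_k\mu_{k+2}\mu_{k+1}\mu_k
 &\sigma_k\sigma_{k+2}\sigma_{k+4}
\end{array}
\]
The set of mutated indices is $S\seteq[k,k+m-3]$. The involution $\pi$ preserves
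$S$ and interchanges $k+m-2$ and $k+m-1$. It acts on matrices by relabelling rows
and columns.

\begin{lemma}\label{lem: B move}
We have $B^{\ii'}=\pi\mu B^\ii$.
\end{lemma}

\begin{proof}
For $m=2$ this is clear from \eqref{eq: B}, so let $m\ge3$. Prefixing the letters
$i,j$ to both sequences does not affect the entries at the old positions. We may
therefore assume that $k^-$ and $(k+1)^-$ are non-zero.

Put $K\seteq\{k^-,(k+1)^-\}\cup[k,k+m-1]$. If $v\notin K$, then neither $v$ nor
$v^+$ lies in $[k,k+m-1]$. By \eqref{eq: B}, row $v$ and column $v$ are then the
same in $B^\ii$ and $\pi B^{\ii'}$. They vanish on $S$, so $\mu$ does not change
them. It remains to compare the entries in $K\times K$.

Rename $k^-,(k+1)^-,k,\dots,k+m-1$ as $1,2,3,\dots,m+2$. The odd vertices carry
the letter $i$ and the even ones the letter $j$. We encode a matrix by a quiver.
If $n_{u,v}$ is the number of arrows $u\to v$ minus the number of arrows
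$v\to u$, then $b_{u,v}=n_{u,v}$ when $i_u=i_v$, and
$b_{u,v}=|\sfc_{i_u,i_v}|\,n_{u,v}$ otherwise. Let $\Gamma_m$ be the quiver with
arrows
\[
a\to a+2\quad(1\le a\le m),\qquad a+1\to a\quad(2\le a\le m).
\]
Let $\bar\pi$ be the product of $\pi$ and the transposition of the vertices $1$
and $2$. By \eqref{eq: B}, the quivers of $B^\ii$ and $\pi B^{\ii'}$ on $K$ are
\begin{gather*}
\Gamma_m+\epsilon\,(2\to1)+\eta\,(m+2\to m+1),\\
\bar\pi\Gamma_m+(1-\epsilon)(1\to2)+(1-\eta)(m+1\to m+2),
\end{gather*}
where, in the original labels of $\ii$, we have $\epsilon=\delta(k^-<(k+1)^-)$ and
$\eta=\delta((k+m-2)^+<(k+m-1)^+)$. Arrows between unmutated vertices have no
influence on the mutations, and opposite arrows cancel. So the assertion reduces
to
\begin{equation}\label{eq: local}
\mu\Gamma_m=\bar\pi\Gamma_m+(1\to2)+(m+1\to m+2),
\end{equation}
which is checked in Appendix~\ref{sec: table}.
\end{proof}

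\begin{proposition}\label{prop: move}
We have $\La^{\ii'}=\pi\mu\La^\ii$. The resulting isomorphism
$\bbF_{\ii'}\to\bbF_\ii$ induces a bijection between the sets of cluster
variables. It sends $Z'(s,l)$ to $Z(s,l)$ for all $l\in I$ and
$s\notin[k,k+m-2]$.
\end{proposition}

\begin{proof}
Let $s\notin[k,k+m-2]$. Then $w'_s=w_s$, and the positions of $Z(s,l)$ and
$Z'(s,l)$ lie outside $S$ and correspond under $\pi$. Every position outside $S$
is of this form. By \eqref{eq: commute}, the skew-symmetric matrix
$\Delta\seteq\La^{\ii'}-\pi\mu\La^\ii$ therefore satisfies $\Delta_{u,v}=0$ for
$u,v\notin S$.

We have $\sfd_{i'_{\pi(u)}}=\sfd_{i_u}$ for all $u$. Hence, by
Lemma~\ref{lem: B move} and \eqref{eq: compatible}, each column $g$ of $\Delta$
satisfies
\[
\textstyle\sum_u b'_{u,v}\,g_u=0\qquad\text{for all }v.
\]
This system has no non-zero solution of finite support. Indeed, choose $a$ in the
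support with $a^+$ maximal, successors being taken in $\ii'$, and put $v=a^+$.
By \eqref{eq: B}, every $u\ne a$ with $b'_{u,v}\ne0$ has $u^+>v$. So the equation
for $v$ reads $g_a=0$, a contradiction.

The columns of $\Delta$ with index outside $S$ are supported in $S$, so they
vanish. By skew-symmetry, the remaining columns are now supported in $S$, and
they vanish too. Thus $\Delta=0$. The other assertions follow, since the two
seeds differ by $\pi$ and by mutations in $S$.
\end{proof}

\subsection{The isomorphism $\htau^*$}\label{subsec: tau}
From now on, $\ii=(i_1,\dots,i_\ell)$ is a reduced word of $w_\circ$. We extend
it to an infinite sequence $\hii$ by $i_{u+\ell}\seteq i_u^*$, and call the
intervals $[n\ell+1,(n+1)\ell]$ \emph{blocks}. Each block carries a reduced word
of $w_\circ$, and
\begin{equation}\label{eq: periodic}
w_{u+\ell}=w_uw_\circ,\qquad\be_{u+\ell}=-\be_u .
\end{equation}
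The roots $\be_1,\dots,\be_\ell$ are the positive roots, each occurring once.

Suppose that $\ii'$ differs from $\ii$ by one braid move, and perform this move
in each of the first $n$ blocks of $\hii$. All the mutated positions $u$ satisfy
$u^+\le n\ell$, so their exchange relations involve only indices in $[1,n\ell]$.
Proposition~\ref{prop: move} thus identifies the skew fields generated by the
first $n\ell$ variables of $\hii'$ and of $\hii$. The move in the next block
fixes these variables, so the identifications are compatible as $n$ grows. Their
union is an isomorphism $\bbF_{\hii'}\to\bbF_\hii$. For a sequence $\btau$ of
braid moves from $\ii$ to $\ii'$, the composite of these isomorphisms is
\[
\htau^*\colon\bbF_{\hii'}\isoto\bbF_\hii .
\]
Any cluster is reached by mutations at positions $u$ with $u^+\le n\ell$, for
some $n$. Hence $\Theta=\htau^*$ maps clusters to clusters and satisfies:
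\begin{enumerate}[{\rm (P1)}]
\item $\Theta$ maps the set of cluster variables of $\calA_{\hii'}$ onto that of
$\calA_\hii$;
\item $\Theta(Z'(n\ell,j))=Z(n\ell,j)$ for all $n\in\N$ and $j\in I$.
\end{enumerate}
Its restriction to $\calA_{\hii'}$ is the map in Theorem~\ref{thm: A}. The proof
of that theorem uses only (P1) and (P2).

\section{Rigidity of the isomorphisms}\label{sec: rigidity}

In this section, we first state the results that define the other three arrows
in Theorem~\ref{thm: A}. We then introduce the grading and prove the theorem.

\subsection{The ring $\frakK_q$ and its subrings}\label{subsec: recall}
Fix $\epsilon_i\in\{0,1\}$ with $\epsilon_i\ne\epsilon_j$ for $i\sim j$, and take
variables $X_{i,p}$ for $i\in I$ and $p\in\epsilon_i+2\Z$. The quantum torus
$\calX_q$ of \cite{KO22} has an $\bbA$-basis $\{\underline m\}$ of bar-invariant
elements, indexed by the Laurent monomials $m$ in these variables, with
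$\underline m\;\underline{m'}\cong\underline{mm'}$. A monomial is \emph{dominant}
if it has no negative exponent. Put
\[
\scrB_{i,p}\seteq X_{i,p-1}X_{i,p+1}\prod_{j\sim i}X_{j,p}^{\sfc_{j,i}}
\qquad(p\notin\epsilon_i+2\Z).
\]
The ring $\frakK_q$ is the intersection, over $i\in I$, of the subalgebras
generated by the elements
$\underline{X_{i,p}}+\underline{X_{i,p}\scrB_{i,p+1}^{-1}}$ and
$\underline{X_{j,s}^{\pm1}}$ with $j\ne i$. Let $\frakD$ be the automorphism of
$\calX_q$ given by $X_{i,p}\mapsto X_{i^*,p+\sfh}$.

\begin{theorem}[\cite{Her04,JLO1}]\label{thm: F}
For each dominant monomial $m$, there is a unique $F_q(m)\in\frakK_q$ whose only
dominant term is $\underline m$. These elements form an $\bbA$-basis of
$\frakK_q$, and $\frakD F_q(m)=F_q(\frakD m)$. Every monomial of $F_q(m)$ is $m$
times a product of monomials $\scrB_{i,p}^{-1}$.
\end{theorem}

The elements $F_q(X_{i,p})$ are the \emph{fundamental polynomials}, and the
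elements $F_q(X_{i,p}X_{i,p+2}\cdots X_{i,s})$ are the
\emph{Kirillov--Reshetikhin polynomials}. The \emph{standard basis} consists of
ordered products of fundamental polynomials, rescaled by powers of $q^{1/2}$.

A \emph{Dynkin quiver} $Q$ is given by a height function $\xi$, that is, by
integers $\xi_i\in\epsilon_i+2\Z$ with $|\xi_i-\xi_j|=1$ for $i\sim j$. Let
$\calX_{q,\le\xi}$ be the subtorus in the variables $X_{i,p}$ with $p\le\xi_i$.
The \emph{truncation} $y_{\le\xi}$ of $y\in\calX_q$ is the sum of its terms that
lie in this subtorus. The subalgebra $\frakK_{q,\xi}$ is generated by the
$F_q(X_{i,p})$ with $p\le\xi_i$, and $\frakK_{q,Q}$ by those with
$\xi_{i^*}-\sfh<p\le\xi_i$.

We recall a standard consequence of Theorem~\ref{thm: F} (cf.\ \cite{FM01,HL10}):
\begin{equation}\label{eq: survive}
\text{every dominant term of an element $y\in\frakK_{q,\xi}$ is a term of }
y_{\le\xi}.
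\end{equation}
Indeed, a monomial of $y$ is a monomial of $\calX_{q,\le\xi}$ times factors
$\scrB_{j,s}^{-1}$. If it lies outside $\calX_{q,\le\xi}$, some factor has
$s>\xi_j$; take one with $s$ maximal. Its variable $X_{j,s+1}^{-1}$ could be
cancelled only by a factor $\scrB_{l,s+1}^{-1}$ with $l\sim j$. Since
$s+1>\xi_l$, there is no such factor, and the monomial is not dominant.

A sequence is \emph{adapted} to $Q$ if, when one reads it and lowers the height
of each letter by $2$ after reading it, every letter read is higher than its
neighbours. Let $\ii$ be a reduced word of $w_\circ$ adapted to $Q$; such words
exist. For $u\in\N$, put
\[
p_u\seteq\xi_{i_u}-2\,\#\{v<u\mid i_v=i_u\},\qquad X_u\seteq X_{i_u,p_u}.
\]
It is known \cite{HL15,KO22} that $\hii$ is adapted to $Q$, that
$X_{u+\ell}=\frakD^{-1}X_u$, and that $X_1,\dots,X_\ell$ are the variables
$X_{i,p}$ with $\xi_{i^*}-\sfh<p\le\xi_i$. For $0\le v<u$, let $m(v,u]$ be the
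product of the $X_s$ with $v<s\le u$ and $i_s=i_u$.

\begin{theorem}[{\cite[Theorem 7.1]{KO22}, \cite[Theorem 8.8]{JLO1}}]
\label{thm: kappa}
The assignment $Z_u\mapsto\underline{m(0,u]}$ identifies $\calT_\hii$ with
$\calX_{q,\le\xi}$. Truncation is then an $\bbA$-algebra isomorphism from
$\frakK_{q,\xi}$ onto $\calA_\hii$, and it sends each $F_q(X_u)$ to a cluster
variable.
\end{theorem}

The inverse of this isomorphism is $\kappa_\hii$. Next, let $\calA_q(\n)$ be the
quantum unipotent coordinate algebra over $\Q(q^{1/2})$, and $\calA_\bbA(\n)$ its
integral form. It contains the quantum minors $D(\mu,\zeta)$, whose definition is
recalled in \S\ref{subsec: restriction}, and their bar-invariant normalizations
$\widetilde D(\mu,\zeta)\cong D(\mu,\zeta)$. The algebra $\calA_q(\n)$ is
generated by the elements $x_j\seteq\widetilde D(s_j\varpi_j,\varpi_j)$. For any
reduced word, $x_j$ is also the root vector
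$\widetilde D(w_u\varpi_{i_u},w_{u-1}\varpi_{i_u})$ with $\be_u=\al_j$.

\begin{theorem}[\cite{HL15,FHOO,JLO2}]\label{thm: Psi}\hfill
\begin{enumerate}[{\rm (a)}]
\item There is an $\bbA$-algebra isomorphism
$\Psi_Q\colon\calA_\bbA(\n)\to\frakK_{q,Q}$ such that
\[
\Psi_Q\bigl(\widetilde D(w_u\varpi_{i_u},w_v\varpi_{i_u})\bigr)=F_q(m(v,u])
\qquad(0\le v<u\le\ell).
\]
Truncations of elements of $\frakK_{q,Q}$ are Laurent polynomials in
$Z_1,\dots,Z_\ell$.
\item For a second Dynkin quiver $Q'$ of $\g$, there is a unique $\bbA$-algebra
automorphism of $\frakK_q$ that commutes with $\frakD$ and extends
$\Psi_Q\circ\Psi_{Q'}^{-1}$. It restricts to an isomorphism
$\Psi_{\xi,\xi'}\colon\frakK_{q,\xi'}\to\frakK_{q,\xi}$.
\end{enumerate}
\end{theorem}

For $j\in I$ and $n\in\N_0$, put
\[
y_{j,n}\seteq\frakD^{-n}\Psi_Q(x_j)=F_q(X_{u+n\ell}),
\qquad\text{where }u\in[1,\ell]\text{ and }\be_u=\al_j.
\]
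The ring $\frakK_{q,\xi}$ is generated by the subrings $\frakD^{-n}\frakK_{q,Q}$
with $n\in\N_0$. Hence the $y_{j,n}$ generate it over $\Q(q^{1/2})$, and
\begin{equation}\label{eq: Psi on y}
\Psi_{\xi,\xi'}(y'_{j,n})=y_{j,n}.
\end{equation}

\subsection{A grading}
Let $t$ be an indeterminate. We grade $\calX_q$ by the abelian group
$\rl[t^{\pm1}]$, setting
\[
\deg(\frakD^{-n}X_u)\seteq\be_u\,t^n\qquad(u\in[1,\ell],\ n\in\Z).
\]
By \eqref{eq: periodic}, we have $\deg X_u=\be_u(-t)^n$ for
$n\ell<u\le(n+1)\ell$. The grading depends on $Q$, and primed objects are graded
using $Q'$. Let $\rl^+[t^{\pm1}]$ be the set of Laurent polynomials with
coefficients in $\rl^+$. We write $x_\ga$ for the component of $x$ of degree
$\ga$.

\begin{lemma}\label{lem: preserve}
Let $\Theta\colon\bbF_{\hii'}\to\bbF_\hii$ be an $\bbA$-algebra isomorphism
satisfying {\rm (P2)}. If $x\in\calT_{\hii'}$ and $\Theta(x)\in\calT_\hii$, then
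$\Theta(x_\ga)=\Theta(x)_\ga$ for all $\ga$.
\end{lemma}

\begin{proof}
Since $\underline{X_u}\cong Z(u,i_u)Z(u-1,i_u)^{-1}$, formula \eqref{eq: commute}
gives
\[
Z(s,j)^{-1}\,\underline{X_u}\;Z(s,j)
=q^{(\be_u,\ \varpi_j\pm w_s\varpi_j)}\,\underline{X_u},
\]
with the sign $+$ if $u\le s$ and $-$ if $u>s$. For
$\ga=\sum_{a\ge0}\ga_at^a\in\rl[t]$, put
$\ga^{<n}\seteq\sum_{a<n}(-1)^a\ga_a$ and
$\ga^{\ge n}\seteq\sum_{a\ge n}(-1)^a\ga_a$. Taking $s=n\ell$, we see that
conjugation by $Z(n\ell,j)$ multiplies the elements of degree $\ga$ by
$q^{\chi_{n,j}(\ga)}$, where
\[
\chi_{n,j}(\ga)\seteq(\ga^{<n}+\ga^{\ge n},\,\varpi_j)
+(\ga^{<n}-\ga^{\ge n},\,w_\circ^n\varpi_j).
\]
This expression is the same for $\ii$ and for $\ii'$.

The linear forms $\chi_{n,j}$ separate degrees. Suppose that they all vanish on
$\ga$. Taking $n$ large and even gives $\sum_a(-1)^a\ga_a=0$. Then
$\chi_{n,j}(\ga)=2(\ga^{<n},w_\circ^n\varpi_j)$ for all $n$ and $j$. So every
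$\ga^{<n}$ vanishes, and $\ga=0$.

By (P2), both $\Theta(x_\ga)$ and $\Theta(x)_\ga$ lie in the joint eigenspace of
these conjugations on $\bbF_\hii$ with eigenvalues $q^{\chi_{n,j}(\ga)}$. Both
families sum to $\Theta(x)$, and a sum of distinct joint eigenspaces is direct.
\end{proof}

\begin{lemma}\label{lem: characterize}
An element $y\in\frakK_{q,\xi}$ lies in $\bbA\,y_{j,n}$ if and only if every
monomial of $y_{\le\xi}$ has its degree in
$\al_jt^n-(1+t)\rl^+[t^{\pm1}]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: F}, the condition holds for $y_{j,n}$ once we know that
$\deg\scrB\in(1+t)\rl^+[t^{\pm1}]$ for every $\scrB=\scrB_{i,p}$. Applying a power
of $\frakD$, we may assume that $(i,p+1)=(i_u,p_u)$ with $u\in[1,\ell]$. As $\hii$
is adapted, each neighbour of $i$ occurs exactly once between $u$ and $u^+$, at
height $p$. Hence
\[
\scrB=X_uX_{u^+}\prod_{u<v<u^+}X_v^{\sfc_{i_v,i}}.
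\]
From $\be_u=-w_u\al_i$ and $\sfc_{i_v,i}\be_v=w_{v-1}\al_i-w_v\al_i$, we obtain
\[
\be_u+\sum_{u<v\le s}\sfc_{i_v,i}\be_v=-w_s\al_i\qquad(u\le s<u^+).
\]
For $s=u^+-1$ the right-hand side is $-\be_{u^+}$. So the roots $\be_v$ of the
factors of $\scrB$, counted with their exponents, add up to $0$. If $u^+\le\ell$,
this says that $\deg\scrB=0$. Otherwise $\ell<u^+\le2\ell$, and we take $s=\ell$.
The roots in the first block add up to $-w_\circ\al_i=\al_{i^*}$, so those in the
second add up to $-\al_{i^*}$. Thus $\deg\scrB=(1+t)\al_{i^*}$.

Conversely, suppose that $y$ satisfies the condition, and write
$y=\sum_mc_mF_q(m)$. If $c_m\ne0$, then $m$ occurs in $y$, and hence in
$y_{\le\xi}$ by \eqref{eq: survive}. Therefore
\[
\deg m+(1+t)\ga=\al_jt^n\qquad\text{for some }\ga\in\rl^+[t^{\pm1}].
\]
As $m$ is dominant, $\deg m\in\rl^+[t^{\pm1}]$. Setting $t=1$ gives
$\al_j-2\ga(1)\in\rl^+$, which forces $\ga=0$. The only dominant monomial of
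degree $\al_jt^n$ is the variable $X_{u+n\ell}$ with $u\in[1,\ell]$ and
$\be_u=\al_j$. Hence $F_q(m)=y_{j,n}$.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thm: rigidity}
Let $\ii$ and $\ii'$ be reduced words of $w_\circ$ adapted to $Q$ and $Q'$,
respectively. Every $\bbA$-algebra isomorphism
$\Theta\colon\bbF_{\hii'}\to\bbF_\hii$ with properties {\rm (P1)} and {\rm (P2)}
satisfies $\kappa_\hii\circ\Theta=\Psi_{\xi,\xi'}\circ\kappa_{\hii'}$ on
$\calA_{\hii'}$.
\end{theorem}

\begin{proof}
Fix $j$ and $n$, and put $z\seteq(y_{j,n})_{\le\xi}$ and
$z'\seteq(y'_{j,n})_{\le\xi'}$. By \eqref{eq: Psi on y}, it suffices to show that
$\Theta(z')=z$.

By (P1), we have $\Theta(\calA_{\hii'})=\calA_\hii$. By Lemma~\ref{lem: preserve},
the same degrees occur in $z'$ and in $\Theta(z')$. Applying
Lemma~\ref{lem: characterize} first to $Q'$ and then to $Q$, we get
$\Theta(z')=cz$ with $c\in\bbA$.

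Now $z'=c\,\Theta^{-1}(z)$ in $\calT_{\hii'}$, and one coefficient of $z'$ equals
$1$. So $c$ is a unit, say $c=\pm q^{a/2}$. Both $z$ and $\Theta(z')$ are cluster
variables, by Theorem~\ref{thm: kappa} and (P1). They are bar-invariant, so $a=0$.
They are positive at $q^{1/2}=Z_1=Z_2=\dots=1$, so $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Apply Theorem~\ref{thm: rigidity} to the map $\htau^*$ of \S\ref{subsec: tau}.
\end{proof}

\begin{corollary}
For adapted words $\ii$ and $\ii'$, the map $\htau^*$ does not depend on $\btau$,
and $\Psi_{\xi,\xi'}$ induces a bijection between the sets of quantum cluster
monomials.
\end{corollary}

\begin{example}
Let $\g$ be of type $B_2$, with $\al_2$ short. Take $\xi'=(0,-1)$ and $\xi=(0,1)$,
so that $\ii'=(1,2,1,2)$ and $\ii=(2,1,2,1)$. At $q=1$,
\begin{align*}
y'_{2,1}&=\bigl(X_{2,-7}+X_{1,-6}X_{2,-5}^{-1}+X_{2,-5}X_{1,-4}^{-1}\bigr)
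 +\bigl(X_{2,-3}^{-1}\bigr),\\
y_{2,1}&=\bigl(X_{2,-3}\bigr)
 +\bigl(X_{1,-2}X_{2,-1}^{-1}+X_{2,-1}X_{1,0}^{-1}+X_{2,1}^{-1}\bigr).
\end{align*}
In each line, the two brackets have degrees $\al_2t$ and $-\al_2$. So $\htau^*$
sends each bracket of the first line to the corresponding bracket of the second.
This explains a cancellation obtained by expansion in \cite[Appendix A]{LO}.
\end{example}

\section{Quantum positivity}\label{sec: positivity}

In this section, we recall how the Chevalley generators act on the Grothendieck
ring of a quiver Hecke algebra, and then prove Theorem~\ref{thm: B}. The argument
does not depend on Theorem~\ref{thm: A}.

\subsection{Quantum minors and restriction functors}\label{subsec: restriction}
The algebra $\calA_q(\n)$ is the graded dual of $U_q^+(\g)$, and it carries the
operators
\[
(e_i\psi)(x)\seteq\psi(xe_i),\qquad(e_i^*\psi)(x)\seteq\psi(e_ix).
\]
Let $\partial$ stand for any one of them, with divided powers $\partial^{(a)}$.
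It is a $q$-derivation. So, for homogeneous $\psi,\phi$ with
$\partial^{a+1}\psi=\partial^{b+1}\phi=0$,
\begin{equation}\label{eq: Leibniz}
\partial^{a+b+1}(\psi\phi)=0,\qquad
\partial^{(a+b)}(\psi\phi)\cong\partial^{(a)}\psi\cdot\partial^{(b)}\phi.
\end{equation}

For a dominant weight $\la$, let $V(\la)$ be the simple $U_q(\g)$-module of
highest weight $\la$. Its extremal vectors $v_\mu$ are normalized by
$v_{s_i\mu}=f_i^{(a)}v_\mu$ when $a=\langle h_i,\mu\rangle\ge0$. Let $(\ ,\ )$ be
the symmetric form on $V(\la)$ for which $(v_\la,v_\la)=1$ and $e_i$ is adjoint
to $f_i$. The quantum minors are the functionals
$D(\mu,\zeta)\colon x\mapsto(xv_\mu,v_\zeta)$.

The map $\iota_\la\colon V(\la)\to\calA_q(\n)$ given by
$\iota_\la(v)(x)=(xv,v_\la)$ is injective and commutes with each $e_i$. Dualizing
the presentation
$V(\la)=U_q^-(\g)\big/\sum_jU_q^-(\g)f_j^{\langle h_j,\la\rangle+1}$ gives
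\begin{equation}\label{eq: image}
\iota_\la(V(\la))=\bigcap_{j\in I}\ker\,(e_j^*)^{\langle h_j,\la\rangle+1}.
\end{equation}
See \cite{Lus,KKKO18} for these facts.

Let $R$ be a quiver Hecke algebra of $\g$, over any field and with any choice of
parameters. We consider simple modules up to isomorphism and grading shift.

\begin{theorem}[{\cite{KL1,KL2,R08}; see \cite[\S3.2]{KL1} and \cite[\S2]{LV}}]
\label{thm: KL}\hfill
\begin{enumerate}[{\rm (a)}]
\item The Grothendieck ring of $R\gmod$ under the convolution product $\circ$,
with scalars extended to $\bbA$, is identified with $\calA_\bbA(\n)$. Each
operator $\partial^{(a)}$ is induced by an exact functor, which we denote by the
same symbol.
\item For a simple module $L$, let $\varepsilon_\partial(L)$ be the largest $a$
with $\partial^{(a)}L\ne0$. For each $a$, the functor $\partial^{(a)}$ sends the
simple modules $L$ with $\varepsilon_\partial(L)=a$ to pairwise distinct simple
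modules.
\end{enumerate}
\end{theorem}

It follows that
\begin{equation}\label{eq: kernel}
\text{the kernel of each power $\partial^b$ is spanned by classes of simple
modules.}
\end{equation}
Indeed, if $\psi=\sum_Lc_L[L]\ne0$ and $a$ is the largest value of
$\varepsilon_\partial(L)$ with $c_L\ne0$, then $\partial^{(a)}\psi\ne0$ by (b).

\begin{proposition}\label{prop: simple}
Let $(i_1,\dots,i_r)$ be a reduced word, and let $\la_1,\dots,\la_r$ be dominant
weights. Then
\[
D\seteq D(w_1\la_1,\la_1)\cdots D(w_r\la_r,\la_r)
\]
is the class of a simple module, up to a power of $q^{1/2}$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $i\seteq i_1$ and
$a_k\seteq-\langle h_i,w_k\la_k\rangle$. Since $w_k^{-1}\al_i$ is a negative root,
$a_k\ge0$. Put $a\seteq\sum_ka_k$ and $\la\seteq\sum_k\la_k$. We have
$e_i^{(a_k)}v_{w_k\la_k}=v_{s_iw_k\la_k}$, and $e_i$ kills this vector. Using
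\eqref{eq: Leibniz}, \eqref{eq: image} and $D(\la_1,\la_1)=1$, we obtain
\begin{gather}
e_i^{a+1}D=0,\qquad(e_j^*)^{\langle h_j,\la\rangle+1}D=0\quad(j\in I),
\label{eq: killed}\\
e_i^{(a)}D\cong D(s_iw_2\la_2,\la_2)\cdots D(s_iw_r\la_r,\la_r).\notag
\end{gather}
By induction for the word $(i_2,\dots,i_r)$, the last product is a simple class,
up to a power of $q^{1/2}$.

Write $D=\sum_Lc_L[L]$, and let $c_L\ne0$. By \eqref{eq: kernel}, the class $[L]$
also satisfies the equations \eqref{eq: killed}. So $\varepsilon_{e_i}(L)\le a$,
and $[L]=\iota_\la(v)$ for a non-zero $v\in V(\la)$ of weight $\sum_kw_k\la_k$.
This weight pairs with $h_i$ to give $-a$. Hence $e_i^av\ne0$, by the
representation theory of $U_q(\mathfrak{sl}_2)$, and so $\varepsilon_{e_i}(L)=a$.

By Theorem~\ref{thm: KL}~(b), the sum $e_i^{(a)}D=\sum_Lc_L[e_i^{(a)}L]$ is thus an
expansion in distinct simple classes. It therefore has a single term, whose
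coefficient is a power of $q^{1/2}$.
\end{proof}

\subsection{Positivity of truncated characters}
For the fundamental polynomials, we need the known range of their monomials
(\cite{JLO1}; cf.\ \cite{FM01}):
\begin{equation}\label{eq: range}
\begin{gathered}
F_q(X_{i,p})-\underline{X_{i,p}}-\underline{X_{i^*,p+\sfh}^{-1}}\\
\text{involves only variables $X_{j,s}$ with $p<s<p+\sfh$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Let $\ii$ be adapted to $Q$, and let $\Xi$ be the composite of $\Psi_Q$ with the
truncation. It is an injective algebra homomorphism. By
Theorems~\ref{thm: kappa} and~\ref{thm: Psi}, we have
$\Xi(D(w_u\varpi_{i_u},\varpi_{i_u}))\cong Z_u$ for $u\in[1,\ell]$. (The element
$\kappa_\hii(Z_u)$ is $F_q(m(0,u])$, because it has only one dominant term by
\eqref{eq: survive}.) For $\boldsymbol b\in\Z^\ell$, put
$Z^{\boldsymbol b}\seteq Z_1^{b_1}\cdots Z_\ell^{b_\ell}$.

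The proof of Proposition~\ref{prop: simple} applies without change if the factor
$D(w_k\la_k,\la_k)$ is replaced by a power $D(w_k\varpi_{i_k},\varpi_{i_k})^{b_k}$,
with $\la_k=b_k\varpi_{i_k}$. So for each $\boldsymbol b\in\N_0^\ell$ there is a
simple module $L_{\boldsymbol b}$ with $\Xi[L_{\boldsymbol b}]\cong Z^{\boldsymbol b}$.
These modules are pairwise distinct, as the $Z^{\boldsymbol b}$ are linearly
independent.

Given $M\in R\gmod$, write
$\Xi[M]=\sum_{\boldsymbol a\in\Z^\ell}c_{\boldsymbol a}Z^{\boldsymbol a}$. Choose
$\boldsymbol b\in\N_0^\ell$ such that $\boldsymbol a+\boldsymbol b\in\N_0^\ell$
whenever $c_{\boldsymbol a}\ne0$. Then
\[
[M\circ L_{\boldsymbol b}]
=\sum_{\boldsymbol a}\tilde c_{\boldsymbol a}\,[L_{\boldsymbol a+\boldsymbol b}]
\qquad\text{with }\tilde c_{\boldsymbol a}\cong c_{\boldsymbol a}.
\]
Each $\tilde c_{\boldsymbol a}$ is a graded composition multiplicity. Hence
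$c_{\boldsymbol a}\in\N_0[q^{\pm1/2}]$, which is the first assertion.

By Theorem~\ref{thm: Psi}~(a), a Kirillov--Reshetikhin polynomial of
$\frakK_{q,Q}$ corresponds to a minor $D(w_u\varpi_i,w_v\varpi_i)$ with $i=i_u$.
The vector $v_{w_v\varpi_i}$ is obtained from $v_{\varpi_i}$ by divided powers of
the $f_j$. By adjointness, this minor is obtained from $D(w_u\varpi_i,\varpi_i)$
by divided powers of the $e_j^*$. By Proposition~\ref{prop: simple} and
Theorem~\ref{thm: KL}~(a), it is the class of a module up to a power of $q^{1/2}$.
So the first assertion applies to it.

Finally, given $X_{i,p}$, choose the height function with
$\xi_j\in\{p+\sfh-2,\,p+\sfh-1\}$ for all $j$. Then $\xi_{i^*}-\sfh<p\le\xi_i$, so
$F_q(X_{i,p})_{\le\xi}$ is quantum positive. By \eqref{eq: range},
\[
F_q(X_{i,p})=F_q(X_{i,p})_{\le\xi}+\underline{X_{i^*,p+\sfh}^{-1}}.
\]
Thus the fundamental polynomials are quantum positive, and so are their products.
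\end{proof}

\appendix

\section{Mutations in rank two}\label{sec: table}

We verify \eqref{eq: local}. Put $r\seteq\sfc_{i,j}\sfc_{j,i}$, so that $r=1,2,3$
for $m=3,4,6$. In the encoding of Lemma~\ref{lem: B move}, matrix mutation at a
vertex $c$ takes the following form. For each path $a\to c\to b$, add $r$ arrows
$a\to b$ if both $a$ and $b$ differ from $c$ in parity, and one arrow otherwise.
Then reverse the arrows at $c$ and cancel opposite pairs.

Below, $ab$ is an arrow $a\to b$, and $ab^2$ is a double arrow. Each line arises
from the one above it by the indicated mutation.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|l}
\Gamma_3&13,\ 24,\ 32,\ 35,\ 43\\
\mu_3&12,\ 15,\ 23,\ 31,\ 34,\ 45,\ 53\\ \hline
\Gamma_4&13,\ 24,\ 32,\ 35,\ 43,\ 46,\ 54\\
\mu_3&12,\ 15,\ 23,\ 31,\ 34,\ 42,\ 46,\ 53\\
\mu_4&12,\ 15,\ 24,\ 31,\ 36,\ 43,\ 53,\ 64\\
\mu_3&12,\ 13,\ 24,\ 34,\ 35,\ 41,\ 46,\ 56,\ 63\\ \hline
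\Gamma_6&13,\ 24,\ 32,\ 35,\ 43,\ 46,\ 54,\ 57,\ 65,\ 68,\ 76\\
\mu_3&12,\ 15,\ 23,\ 31,\ 34,\ 42^2,\ 46,\ 53,\ 57,\ 65,\ 68,\ 76\\
\mu_4&12,\ 15,\ 24^2,\ 31,\ 32,\ 36,\ 43,\ 53,\ 57,\ 64,\ 65,\ 68,\ 76\\
\mu_5&12,\ 17,\ 24^2,\ 32,\ 35,\ 43,\ 51,\ 56,\ 64,\ 68,\ 75\\
\mu_3&12,\ 17,\ 23,\ 34,\ 42,\ 45,\ 51,\ 53,\ 56,\ 64,\ 68,\ 75\\
\mu_6&12,\ 17,\ 23,\ 34,\ 42,\ 46,\ 51,\ 53,\ 58,\ 65,\ 75,\ 86\\
\mu_4&12,\ 17,\ 24,\ 36,\ 43,\ 51,\ 53,\ 58,\ 64,\ 65,\ 75,\ 86\\
\mu_3&12,\ 17,\ 24,\ 34,\ 35,\ 46^2,\ 51,\ 58,\ 63,\ 75,\ 86\\
\mu_5&12,\ 15,\ 24,\ 31,\ 34,\ 38,\ 46^2,\ 53,\ 57,\ 63,\ 78,\ 85,\ 86\\
\mu_6&12,\ 15,\ 24,\ 31,\ 36,\ 43,\ 53,\ 57,\ 64^2,\ 68,\ 78,\ 85\\
\mu_3&12,\ 13,\ 24,\ 34,\ 35,\ 41,\ 46,\ 56,\ 57,\ 63,\ 68,\ 78,\ 85
\end{array}
\]
For $m=3,4,6$, the permutation $\bar\pi$ is $(1\,2)(4\,5)$,
$(1\,2)(3\,4)(5\,6)$ and $(1\,2)(3\,4)(5\,6)(7\,8)$, respectively. In each case
the last line consists of $\bar\pi\Gamma_m$ and the two arrows $1\to2$ and
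$m+1\to m+2$.

\begin{thebibliography}{99}

\bibitem{BZ05} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras},
Adv. Math. \textbf{195} (2005), 405--455.

\bibitem{Bi} Y.~Bi, \emph{Quantum cluster structures on bosonic extensions},
arXiv:2610.40058.

\bibitem{Cal} P.~Caldero, \emph{Adapted algebras for the Berenstein--Zelevinsky
conjecture}, Transform. Groups \textbf{8} (2003), 37--50.

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Cluster $\mathcal X$-varieties,
amalgamation, and Poisson--Lie groups}, Algebraic geometry and number theory,
Progr. Math., vol.~253, Birkh\"auser, 2006, pp.~27--68.

\bibitem{FM01} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of
finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys.
\textbf{216} (2001), 23--57.

\bibitem{FHOO} R.~Fujita, D.~Hernandez, S.-j.~Oh, and H.~Oya, \emph{Isomorphisms
among quantum Grothendieck rings and propagation of positivity}, J. Reine Angew.
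Math. \textbf{785} (2022), 117--185.

\bibitem{FHOO2} R.~Fujita, D.~Hernandez, S.-j.~Oh, and H.~Oya, \emph{Isomorphisms
among quantum Grothendieck rings and cluster algebras}, arXiv:2304.02562.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Cluster algebras
and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical
bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{Her04} D.~Hernandez, \emph{Algebraic approach to $q,t$-characters},
Adv. Math. \textbf{187} (2004), 1--52.

\bibitem{HL10} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum
affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem{HL15} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and
derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

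\bibitem{JLO1} I.-S.~Jang, K.-H.~Lee, and S.-j.~Oh, \emph{Quantization of virtual
Grothendieck rings and their structure including quantum cluster algebras},
Comm. Math. Phys. \textbf{405} (2024), Paper No.~173.

\bibitem{JLO2} I.-S.~Jang, K.-H.~Lee, and S.-j.~Oh, \emph{Braid group action on
quantum virtual Grothendieck ring through constructing presentations},
arXiv:2305.19471.

\bibitem{JO} W.-S.~Jung and S.-j.~Oh, \emph{Folding of cluster algebras},
arXiv:2611.17677.

\bibitem{KKKO18} S.-J.~Kang, M.~Kashiwara, M.~Kim, and S.-j.~Oh, \emph{Monoidal
categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018),
349--426.

\bibitem{KKOP18} M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park, \emph{Monoidal
categories associated with strata of flag manifolds}, Adv. Math. \textbf{328}
(2018), 959--1009.

\bibitem{KKOP23} M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park, \emph{Laurent family
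of simple modules over quiver Hecke algebras}, Compos. Math. \textbf{160} (2024),
1916--1940.

\bibitem{KO22} M.~Kashiwara and S.-j.~Oh, \emph{The $(q,t)$-Cartan matrix
specialized at $q=1$ and its applications}, Math. Z. \textbf{303} (2023),
Paper No.~42.

\bibitem{KL1} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem{KL2} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363}
(2011), 2685--2700.

\bibitem{LV} A.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum
groups}, Adv. Math. \textbf{228} (2011), 803--861.

\bibitem{LO} K.-H.~Lee and S.-j.~Oh, \emph{Quantum cluster algebra, braid moves
and quantum virtual Grothendieck ring}, arXiv:2402.08140.

\bibitem{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math.,
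vol.~110, Birkh\"auser, 1993.

\bibitem{McN} P.~J.~McNamara, \emph{Cluster monomials are dual canonical},
arXiv:2112.04109.

\bibitem{Nak04} H.~Nakajima, \emph{Quiver varieties and $t$-analogs of
$q$-characters of quantum affine algebras}, Ann. of Math. (2) \textbf{160} (2004),
1057--1097.

\bibitem{Qin20} F.~Qin, \emph{Dual canonical bases and quantum cluster algebras},
arXiv:2003.13674.

\bibitem{Qin24} F.~Qin, \emph{Based cluster algebras of infinite rank},
arXiv:2409.02881.

\bibitem{R08} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{SW} L.~Shen and D.~Weng, \emph{Cluster structures on double
Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021), e66.

\bibitem{VV03} M.~Varagnolo and E.~Vasserot, \emph{Perverse sheaves and quantum
Grothendieck rings}, Studies in memory of Issai Schur, Progr. Math., vol.~210,
Birkh\"auser, 2003, pp.~345--365.

\end{thebibliography}
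\end{document}
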